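\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Stab}{Stab}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\p}[1]{\bigskip \noindent \emph{#1}.}

\title[Commutator subgroups of braid groups]{Homomorphisms from commutator subgroups of braid groups to arbitrary braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 5$ and every $m$, we show that each homomorphism from the commutator subgroup of the braid group on $n$ strands to the braid group on $m$ strands is assembled, in an essentially unique way, from cablings of the inclusion map and of its mirror image. In particular, a nontrivial homomorphism is injective, and if it is irreducible then it is the restriction of an automorphism. We also show that all of these homomorphisms extend to the braid group on $n$ strands if and only if $m<n!/8$. The proofs rest on the notion of a free disk.
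\end{abstract}

\maketitle

\section{Introduction}

Write $B_n$ for the braid group on $n$ strands and $B_n'$ for its commutator subgroup, and let $K_1\leqslant B_n'$ consist of the braids whose first strand ends where it begins. A homomorphism $\psi:K_1\to B_r$ gives rise to a homomorphism $C_\psi^+:B_n'\to B_{nr}$ as follows. Choose $g_1=1,g_2,\dots,g_n\in B_n'$ so that the permutation of $g_i$ takes $1$ to $i$. To form $C_\psi^+(g)$, replace each strand of $g$ by a cable of $r$ parallel strands, and insert the braid $\psi(g_{g(i)}^{-1}gg_i)$ into the cable that starts at position $i$. Reversing the crossings of $g$, while keeping the inserted braids, gives a second homomorphism $C_\psi^-$. We call the maps $C_\psi^\pm$ \emph{cablings}. For $r=1$ they are the inclusion map and its mirror image. The \emph{juxtaposition} of several homomorphisms to braid groups is obtained by placing the braids side by side.

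\begin{theorem}\label{thm:main}
Let $n\geq 5$ and $m\geq 1$. Every homomorphism $\rho:B_n'\to B_m$ is conjugate to a juxtaposition of cablings $C_{\psi_1}^{\epsilon_1},\dots,C_{\psi_k}^{\epsilon_k}$, with $k\geq 0$, and a trivial homomorphism on the remaining strands. The pairs $(\epsilon_i,\psi_i)$ are determined by $\rho$ up to reordering and up to conjugation of each $\psi_i$.
\end{theorem}

Thus every nontrivial homomorphism $B_n'\to B_m$ is injective. If it is moreover \emph{irreducible}, meaning that its image preserves no nonempty multicurve, then $m=n$ and it is the restriction of an automorphism of $B_n$.

Lin asked whether nontrivial endomorphisms of $B_n'$ are injective and whether they extend to $B_n$ \cite[0.9.2]{linpreprint}. We have just seen that injectivity holds for all targets $B_m$. Extension does not, and our second theorem locates the exact point at which it fails.

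\begin{theorem}\label{thm:ext}
Let $n\geq 5$ and $m\geq 1$. Every homomorphism $B_n'\to B_m$ extends to a homomorphism $B_n\to B_m$ if and only if $m<n!/8$.
\end{theorem}

Both theorems fail for $n=4$, because $B_4'$ surjects onto the free group $B_3'$, and hence onto $B_2$.

Theorem~\ref{thm:main} has the homomorphisms $\psi:K_1\to B_r$ as free parameters, and we do not list these for all $r$. For small $r$ we do. Given $\beta\in B_r$ and a sign, the \emph{$\beta$-twist cabling} $B_n\to B_{nr}$ sends $\sigma_i$ to the crossing of cables $i$ and $i+1$ with that sign, with $\beta$ inserted into the cable that starts at position $i$. The case $r=2$ appears in \cite{ckm}.

\begin{corollary}\label{cor:explicit}
Suppose that $n\geq 6$ and $m<n(n-1)$, or that $n=5$ and $m<15$. Then every homomorphism $B_n'\to B_m$ is conjugate to the restriction of a juxtaposition of twist cablings and a trivial homomorphism. The bounds on $m$ are sharp.
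\end{corollary}

\p{Prior results} Lin showed for $n\geq 5$ and $m<n$ that all homomorphisms $B_n'\to B_m$ are trivial \cite[Theorem A]{linbp}. Kordek--Margalit proved for $n\geq 7$ that a nontrivial homomorphism $B_n'\to B_n$ is the restriction of an automorphism \cite{km}, and Orevkov added the cases $n=5,6$ \cite{orevkov}. The largest range previously treated is $n\geq 7$ and $m\leq 2n-5$, where Chen--Kordek--Margalit showed that the inclusion is the only nontrivial homomorphism up to automorphisms of the target \cite{ckm}. For $n=7$ this range is $m\leq 9$, while Corollary~\ref{cor:explicit} covers $m\leq 41$, Theorem~\ref{thm:ext} gives extensions for $m\leq 629$, and Theorem~\ref{thm:main} has no restriction on $m$.

For the full braid group, Castel classified homomorphisms $B_n\to B_{n+1}$ for $n\geq 6$ \cite{castel}, and Chen--Kordek--Margalit classified homomorphisms $B_n\to B_{2n}$ for $n\geq 5$ \cite{ckm}. In 2026, De Pool--Huxford--Minahan--Schillewaert proved for $n\geq 5$ that an irreducible homomorphism $B_n\to B_m$ with non-cyclic image has $m=n$ and agrees with an automorphism modulo the center \cite{dhms}. We do not use their theorem. In Section~\ref{sec:cor} we deduce it from Theorem~\ref{thm:main}, with $B_n$ replaced by any subgroup containing $B_n'$.

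\p{New tool: free disks} Following Kordek--Margalit, we replace a half-twist $\sigma_a$ by the element $\sigma_a^{n(n-1)}z^{-1}$ of $B_n'$, where $z$ is the full twist, and we study the canonical reduction system of its image. An outermost disk of this system is called free if it is not properly contained in such a disk for any arc disjoint from $a$. Free disks allow us to label the marked points of the target by marked points of the source, and then to reconstruct the missing images of the half-twists. The free disks and the labels are relatives of the maximal curves and the types of punctures in \cite{dhms}. Our argument applies not only to $B_n'$ but also to the stabilizers of cables that arise from it, and this is what leads to Theorem~\ref{thm:ext}.

\p{Spaces of polynomials} The space $\mathrm{Poly}_n$ of monic square-free complex polynomials of degree $n$ is a $K(B_n,1)$, and the hypersurface $\mathrm{SPoly}_n$ on which the discriminant equals $1$ is a $K(B_n',1)$. So for $n\geq 5$, Theorem~\ref{thm:main} describes the homotopy classes of maps $\mathrm{SPoly}_n\to\mathrm{Poly}_m$, and Theorem~\ref{thm:ext} says that all such maps extend continuously over $\mathrm{Poly}_n$ exactly when $m<n!/8$.

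\p{Outline of the paper} Section~\ref{sec:free} develops free disks and ends with an extension result for irreducible homomorphisms (Proposition~\ref{prop:ext}). Theorems~\ref{thm:main} and~\ref{thm:ext} are proved in Sections~\ref{sec:main} and~\ref{sec:ext}. Section~\ref{sec:cor} contains the proof of Corollary~\ref{cor:explicit} and the application to homomorphisms of $B_n$.

\section{Free disks}\label{sec:free}

We view $B_n$ as the mapping class group of a disk $D_n$ with marked points $1,\dots,n$, and we compose from right to left. The full twist is denoted by $z$, or by $z_n$ when the number of strands matters. The signed word length is $L:B_n\to\Z$, so that $B_n'=\ker L$.

\p{Arcs} Fix a set $V$ of marked points of $D_n$. By an \emph{arc} we mean an embedded arc, up to isotopy, that joins two distinct points of $V$ and whose interior avoids all marked points. The half-twist about $a$ is $\sigma_a$. Two arcs are \emph{disjoint} if they have no point in common, and \emph{adjacent at $v$} if they have only the endpoint $v$ in common. If $x$ and $x'$ are adjacent at $v$, then $\sigma_x\sigma_{x'}(x)=x'$. Also, pushing $x\cup x'$ off $v$ to either side gives an arc $b$, adjacent to both, with $x'=\sigma_b^{\pm1}(x)$. A forest of arcs does not separate $D_n$, and we use this without comment to find arcs avoiding a given forest.

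Let $T$ be a tree of arcs with a leaf $v$; we allow $T=\{v\}$. Let $\A(T,v)$ be the set of arcs that start at $v$ and are otherwise disjoint from $T$. The next lemma is standard (compare \cite[Section 7]{hw}).

\begin{lemma}\label{lem:conn}
Suppose that at least two points of $V$ lie off $T$. Then any two elements of $\A(T,v)$ are joined by a sequence in $\A(T,v)$ whose consecutive terms are adjacent. Consecutive terms $x,x'$ satisfy $x'=\sigma_b^{\pm1}(x)$ for an arc $b$ that is adjacent to both and disjoint from $T$.
\end{lemma}

\begin{proof}
Let $x,y\in\A(T,v)$. After replacing $x$ by an adjacent arc, we may assume that their far endpoints differ. We induct on the number of crossings. If there are none, the arcs are adjacent. Otherwise consider the crossing nearest to the far endpoint $u$ of $y$, and form $x^*$ by pushing $x$ from this crossing along $y$ and over $u$. Then $x^*$ has fewer crossings with $y$. The arc that follows $x$ from $v$ to the crossing and then follows $y$ to $u$ is adjacent to both $x$ and $x^*$. This gives the first statement. For the second, push $x\cup x'$ off $v$ on the side away from $T$.
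\end{proof}

Taking $T=\{v\}$, we see for $|V|\geq 3$ that the adjacency graph on the set of all arcs is connected, and so the group generated by the half-twists is transitive on arcs. If $|V|\geq 5$ then two adjacent arcs are disjoint from a common arc, and so the disjointness graph is connected as well. We set
\[
G=\langle \sigma_a\sigma_b^{-1} : a,b \text{ arcs}\rangle
\qquad\text{and}\qquad
N_a=\langle \sigma_a\sigma_b^{-1} : b \text{ disjoint from } a\rangle .
\]
When $V$ consists of all marked points, $G=B_n'$. We say that $(c',a,c)$ is a \emph{path} if $c'$ and $c$ are disjoint arcs that are adjacent to $a$ at its two ends.

\begin{lemma}\label{lem:gen}
Let $|V|\geq 5$.
\begin{enumerate}
\item The group $G$ is perfect, is generated by the $N_a$, and is transitive on arcs.
\item The group $N_a$ is transitive on the arcs disjoint from $a$.
\item If $a$ and $b$ are disjoint, then $N_a$ and $N_b$ generate $G$.
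\item If $(c',a,c)$ is a path, then $N_c$ is generated by $\sigma_c\sigma_{c'}^{-1}$ and the elements $\sigma_c\sigma_b^{-1}$ with $b$ disjoint from $a\cup c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $N_a$ generate because the disjointness graph is connected. Each generator of $N_a$ lies in a copy of $B_5'$ inside $G$, and $B_5'$ is perfect \cite{gl}. If $a$ and $c$ are adjacent and $e$ is disjoint from both, then $\sigma_a\sigma_c\sigma_e^{-2}\in G$ takes $a$ to $c$.

(2) Let $J_a$ be generated by the half-twists about arcs disjoint from $a$. At least three points of $V$ lie off $a$, so by crushing $a$ to a point we see that $J_a$ is transitive on these arcs. The map $g\mapsto g\sigma_a^{-L(g)}$ is a surjective homomorphism $J_a\to N_a$ that does not change the action on them.

(3) The set of arcs $x$ with $N_x\leqslant\langle N_a,N_b\rangle$ is invariant under $\langle N_a,N_b\rangle$. By (2), if it contains disjoint arcs $x$ and $y$, then it contains all arcs disjoint from $x$. As the disjointness graph is connected, it contains all arcs.

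(4) Let $v$ be the common endpoint of $a$ and $c$, and let $u$ be the other endpoint of $a$. For $x\in\A(c,v)$, let $J(x)$ be generated by the half-twists about arcs that are disjoint from $c$ and are disjoint from or adjacent to $x$. If $x'=\sigma_b^{\pm1}(x)$ as in Lemma~\ref{lem:conn}, then $\sigma_b\in J(x)$, and so $J(x')=J(x)$. Hence $J(x)$ does not depend on $x$. Every arc disjoint from $c$ is disjoint from some $x$, so $J(a)=J_c$. By Lemma~\ref{lem:conn} again, the group generated by the half-twists about arcs disjoint from $a\cup c$ is transitive on $\A(a\cup c,u)$, a set that contains $c'$. Thus these half-twists and $\sigma_{c'}$ generate $J(a)$. Now apply the surjection $J_c\to N_c$.
\end{proof}

\p{Admissible pairs} We call $(H,V)$ \emph{admissible} if $|V|\geq 4$ and $H$ is a subgroup of finite index in $B_n$ that fixes each marked point outside $V$ and contains $\sigma_a$ for every arc $a$. We then write $K=H\cap B_n'$. Note that $G$ is a normal subgroup of $K$ and that $H=K\rtimes\langle\sigma_a\rangle$ for any arc $a$.

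\begin{lemma}\label{lem:crit}
Let $(H,V)$ be admissible and let $\psi:K\to B_r$ be a homomorphism. Suppose that there are braids $s_a\in B_r$ with
\[
\psi(\sigma_a\sigma_b^{-1})=s_as_b^{-1}\qquad\text{and}\qquad \psi(k)s_a\psi(k)^{-1}=s_{k(a)}
\]
for all arcs $a,b$ and all $k\in K$. Then $\psi$ extends to $H$ with $\sigma_a\mapsto s_a$ for all $a$.
\end{lemma}

\begin{proof}
Fix $a$. For $k\in K$ we have
\[
\psi(\sigma_ak\sigma_a^{-1})=\psi(\sigma_a\sigma_{k(a)}^{-1}k)=s_as_{k(a)}^{-1}\psi(k)=s_a\psi(k)s_a^{-1}.
\]
So $\sigma_a\mapsto s_a$ defines an extension to $K\rtimes\langle\sigma_a\rangle$. It sends $\sigma_b=(\sigma_b\sigma_a^{-1})\sigma_a$ to $s_b$.
\end{proof}

\p{Background on the target} A \emph{disk} in $D_r$ will mean the disk bounded by an essential simple closed curve, so it contains at least two of the marked points but not all of them. We represent all curves by geodesics in a hyperbolic metric, so that inclusion and disjointness of disks are meaningful. We use the same symbol for a set of disks and for its union.

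If a braid preserves a set of disjoint disks, then crushing them to marked points gives its \emph{exterior braid}. The exterior braid is trivial exactly when the braid is supported in the disks. In that case the braid is uniquely a product of commuting braids, one supported in each disk. Let $\Gamma(f)$ denote the canonical reduction system of $f$. We use the following known facts.
\begin{enumerate}
\item[(A)] We have $\Gamma(gfg^{-1})=g\Gamma(f)$, and commuting braids have canonical reduction systems that do not cross. The exterior braid of $f$ with respect to the outermost curves of $\Gamma(f)$ is periodic or pseudo-Anosov. A curve with finite $f$-orbit neither crosses $\Gamma(f)$ nor is essential in a pseudo-Anosov piece of $f$ \cite{blm,primer}.
\item[(B)] Braid groups are torsion free, and so $B_r'$ has no nontrivial periodic element. A periodic braid that is not central is conjugate to a nontrivial rotation, and so it fixes at most one marked point \cite{primer}.
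\item[(C)] Commuting pseudo-Anosov braids have the same pair of projective measured foliations, and the stabilizer of such a pair in $B_r/Z(B_r)$ is virtually cyclic \cite{mccarthy}.
\item[(D)] An infinite irreducible subgroup of $B_r/Z(B_r)$ contains a pseudo-Anosov element, and its infinite normal subgroups are irreducible \cite[Chapter 7]{ivanov}.
\end{enumerate}

\p{The standing assumptions} From here through Lemma~\ref{lem:sa}, the pair $(H,V)$ is admissible with $|V|\geq 5$, and $\psi:K\to B_r$ is an irreducible homomorphism with $\psi(G)\neq 1$. Since $G$ is perfect, $\psi(G)$ lies in $B_r'$. By (B) it is infinite modulo the center, and by (D) it is irreducible.

Let $N=[B_n':K]!$ and set
\[
t_a=\big(\sigma_a^{n(n-1)}z^{-1}\big)^N\in K .
\]
Let $W_a$ be the set of disks bounded by the outermost curves of $\Gamma(\psi(t_a))$. Then $\psi(k)W_a=W_{k(a)}$ for $k\in K$. If $a$ and $b$ are disjoint, then any two disks of $W_a\cup W_b$ are nested or disjoint.

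\begin{lemma}\label{lem:supp}
If $a$ and $b$ are disjoint, then $\psi(\sigma_a\sigma_b^{-1})$ is supported in the maximal disks of $W_a\cup W_b$. In particular $W_a$ is nonempty.
\end{lemma}

\begin{proof}
The $\psi(t_a)$ are conjugate to one another. Suppose that their exterior braids are pseudo-Anosov. For disjoint $a$ and $b$, the braid $\psi(t_a)$ preserves $W_b$, and so by (A) each disk of $W_b$ lies in a disk of $W_a$. By symmetry $W_a=W_b$. Thus $W_a$ is independent of $a$, hence invariant, hence empty. So the $\psi(t_a)$ are pseudo-Anosov, and by (C) and the connectivity of the disjointness graph they share a pair of foliations. Then $\psi(G)$ is virtually cyclic modulo the center. But an infinite virtually cyclic group is not perfect, a contradiction.

So the exterior braids are periodic. There are then integers $j\geq 1$ and $l$, independent of $a$, such that $\psi(t_a)^jz_r^{-l}$ is supported in $W_a$. The braid $f=\psi(\sigma_a\sigma_b^{-1})$ commutes with $\psi(t_a)$ and $\psi(t_b)$, so it preserves the set of maximal disks of $W_a\cup W_b$. Its power $\psi(t_a)^j\psi(t_b)^{-j}$ is supported in these disks. Hence the exterior braid of $f$ has finite order, and so is trivial. Finally, if the $W_a$ were empty then $\psi(G)$ would be trivial.
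\end{proof}

\p{Free disks and labels} A disk of $W_a$ is \emph{free} if it is not properly contained in a disk of $W_b$ for any $b$ disjoint from $a$. Let $F_a\subseteq W_a$ be the set of free disks. It is nonempty, since a disk with the largest number of marked points is free, and $\psi(k)F_a=F_{k(a)}$ for $k\in K$.

\begin{lemma}\label{lem:free}
Let $a$ and $b$ be disjoint.
\begin{enumerate}
\item The group $\psi(N_a)$ fixes each disk of $F_a$.
\item Each disk of $W_b$ is contained in a disk of $F_a$ or is disjoint from $F_a$.
\item The unions $F_a$ and $F_b$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:supp}, and the second from the definition. If disks of $F_a$ and $F_b$ meet, then by (2) they are equal. By (1) and Lemma~\ref{lem:gen}(3) this disk is fixed by $\psi(G)$, contrary to irreducibility.
\end{proof}

\begin{lemma}\label{lem:label}
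The marked points of $D_r$ can be labeled, $K$-equivariantly, by elements of $V\cup\{0\}$ so that a marked point lies in $F_a$ if and only if its label is an endpoint of $a$. Moreover:
\begin{enumerate}
\item each disk of $F_a$ contains marked points with both of these labels;
\item for each non-free disk $\delta\in W_b$ there is a $v\in V$, not on $b$, such that $\delta\subseteq F_x$ for every arc $x$ that ends at $v$ and is disjoint from $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that if $(c',a,c)$ is a path, then each marked point $q$ of $F_a$ lies in exactly one of $F_c$ and $F_{c'}$. It cannot lie in both, by Lemma~\ref{lem:free}(3). Let $\gamma\in F_a$ contain $q$, and let $g=\sigma_c\sigma_{c'}^{-1}$. The arc $g(a)$ joins the two ends of the path and runs along one side of it, so it is disjoint from $a$. Since $\psi(g)(q)$ lies in $F_{g(a)}$, it does not lie in $\gamma$. By Lemma~\ref{lem:supp}, some maximal disk $\delta$ of $W_c\cup W_{c'}$ contains both $q$ and $\psi(g)(q)$. So $\delta$ meets $\gamma$ and is not contained in $\gamma$. By symmetry we may assume $\delta\in W_c$.

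Let $b$ be disjoint from $a\cup c$. A disk of $W_b$ containing $\delta$ would meet $\gamma$, and so it would lie in $\gamma$ by Lemma~\ref{lem:free}(2). This is impossible, so $\delta$ is maximal in $W_c\cup W_b$. By Lemma~\ref{lem:supp}, $\delta$ is fixed by $\psi(\sigma_c\sigma_b^{-1})$ for all such $b$, as well as for $b=c'$. By Lemma~\ref{lem:gen}(4) it is fixed by $\psi(N_c)$. Now $\delta$ is not properly contained in a disk of $W_{c'}$, and $N_c$ is transitive on the arcs disjoint from $c$. Hence $\delta$ is free, and the claim follows.

Suppose that $q\in F_a$. By the claim, $q\in F_c$ for some $c$ adjacent to $a$, say at $v$. If $\tilde c\in\A(a,v)$ is adjacent to $c$, then since $|V|\geq 5$ there is an arc $c'$ for which both $(c',a,c)$ and $(c',a,\tilde c)$ are paths. The claim gives $q\notin F_{c'}$ and then $q\in F_{\tilde c}$. By Lemma~\ref{lem:conn}, $q\in F_x$ for all $x\in\A(a,v)$. We may repeat this argument with any such $x$ in place of $a$, and with $a$ in place of $c$. By Lemma~\ref{lem:conn} with $T=\{v\}$, we find that $q\in F_x$ for every arc $x$ ending at $v$. Any other arc $b$ is disjoint from one of these, and so $q\notin F_b$. We give $q$ the label $v$. Marked points lying in no $F_a$ get the label $0$. The labeling is equivariant because the $F_a$ are.

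For (1), a generator of $N_a$ fixes the disk and interchanges the two labels. For (2), let $q$ be a marked point of $\delta$. Among all disks of all $W_a$ that contain $q$, one with the most marked points is free. So the label $v$ of $q$ lies in $V$. It is not an endpoint of $b$, since $\delta$ is not free. If $x$ ends at $v$ and is disjoint from $b$, then $\delta$ meets $F_x$ and so lies in $F_x$.
\end{proof}

\p{Intersections of free disks} For a cabling, the intersection $F_a\cap F_c$ for adjacent arcs $a$ and $c$ would contain a cable. We now use irreducibility to rule out anything of this kind.

\begin{lemma}\label{lem:nocable}
If $x_1$ and $x_2$ are adjacent, then $F_{x_1}\cap F_{x_2}$ contains no disk. Also, $W_a=F_a$ for all $a$.
\end{lemma}

\begin{proof}
The second statement follows from the first and Lemma~\ref{lem:label}(2), since there are two arcs that are adjacent at $v$ and disjoint from $b$. We prove the first statement in three steps.

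\medskip
\noindent\emph{Step 1. Let $(b,c,c')$ be a path. If a disk $y$ is disjoint from $F_b$, $F_c$, and $F_{c'}$, then it is disjoint from $F_d$, where $d=\sigma_b^{\pm1}(c)$.}
\medskip

Choose $e$ disjoint from $b\cup c$ and let $f=\psi(\sigma_b\sigma_e^{-1})^{\pm1}$, so that $F_d=f(F_c)$. Write $f$ as a product of commuting braids supported in the maximal disks $\delta$ of $W_b\cup W_e$. We check that each $\delta$ is disjoint from $y$, is disjoint from $F_c$, or is contained in $F_c$.

If $\delta\in W_e$ this is Lemma~\ref{lem:free}(2), and if $\delta\in F_b$ it holds by hypothesis. Otherwise $\delta$ is a non-free disk of $W_b$; let $v$ be as in Lemma~\ref{lem:label}(2). If $v$ is the common endpoint of $c$ and $c'$, then $\delta\subseteq F_{c'}$ and so $\delta$ is disjoint from $y$. If not, then $v$ is the endpoint of an arc $x$ disjoint from $b\cup c$, and $\delta\subseteq F_x$ is disjoint from $F_c$.

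It follows that $f=f'f''$, where $f'$ fixes $y$ and $f''$ preserves $F_c$. So $F_d=f'(F_c)$ is disjoint from $f'(y)=y$.

\medskip
\noindent\emph{Step 2. If $x_1$ and $x_2$ are adjacent at $v$ and $y\subseteq F_{x_1}\cap F_{x_2}$ is a disk, then $y$ is disjoint from $F_d$ for every arc $d$ that does not end at $v$.}
\medskip

Let $w_i$ be the far endpoint of $x_i$. Call $d$ \emph{special} if its endpoints are $w_1$ and $w_2$. Let $\nu(d)$ be the minimal number of interior crossings of $d$ with $x_1\cup x_2$. We induct on $\nu(d)$, treating the non-special arcs first for each value of $\nu$. Represent $d$ with $\nu(d)$ crossings. We choose a point $w\in V$ and a segment $\lambda$ from $w$ to an interior point of $d$, meeting $d$ only there, as follows.

If $d$ is not special, say that it does not end at $w_1$. If $d$ is disjoint from $x_1$, we are done by Lemma~\ref{lem:free}(3). Otherwise let $w=w_1$, and let $\lambda$ be the part of $x_1$ from $w_1$ to the nearest crossing with $d$. If $d$ is special, choose $w\in V\setminus\{v,w_1,w_2\}$ and choose $\lambda$ disjoint from $x_1\cup x_2$ and from the other marked points.

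Pulling $d$ along $\lambda$ to $w$ breaks it into two arcs $b$ and $c$ that are adjacent at $w$, with $d=\sigma_b^{\pm1}(c)=\sigma_c^{\mp1}(b)$. Together they have $\nu(d)-1$ crossings with $x_1\cup x_2$ in the non-special case, and $\nu(d)$ crossings in the special case.

Since $|V|\geq 5$, there is a point $u\in V$ other than $v$ and the three endpoints of $b$ and $c$. Travel from $u$, avoiding $x_1\cup x_2$ and the marked points after the start, until first reaching $b\cup c$. After interchanging the names if necessary, we arrive at an interior point of $c$. Continue along $c$ to its endpoint other than $w$. The result is an arc $c'$ such that $(b,c,c')$ is a path, and $c'$ has no more crossings with $x_1\cup x_2$ than $c$ has.

None of $b$, $c$, and $c'$ ends at $v$. If $d$ is not special, they have smaller $\nu$ than $d$. If $d$ is special, they have no larger $\nu$, and they are not special because each ends at $w$ or $u$. By induction $y$ is disjoint from $F_b$, $F_c$, and $F_{c'}$, and Step 1 applies.

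\medskip
\noindent\emph{Step 3. There is no such disk $y$.}
\medskip

Let $Y_v$ be the set of disks that lie in $F_{x_1}\cap F_{x_2}$ for some $x_1,x_2$ adjacent at $v$. Suppose that $y\in Y_v$ and $y'\in Y_{v'}$ with $v\neq v'$. Of two arcs adjacent at $v'$, at least one does not end at $v$. So $y$ and $y'$ are disjoint, by Step 2. The group $G$ permutes the sets $Y_v$ transitively, so if one is nonempty then all are. By (D) the group $\psi(G)$ contains a pseudo-Anosov braid $f$, and after passing to a power we may assume that $f$ preserves each $Y_v$. Then $f^j(y)$ is disjoint from $y'$ for all $j$, which is impossible.
\end{proof}

\p{Recovering the half-twists} We can now produce the braids required by Lemma~\ref{lem:crit}.

\begin{lemma}\label{lem:sa}
There are braids $s_a$, supported in $F_a$, that satisfy the hypotheses of Lemma~\ref{lem:crit}.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be disjoint. By Lemmas~\ref{lem:supp}, \ref{lem:free}(3), and~\ref{lem:nocable}, we can write
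\[
\psi(\sigma_a\sigma_b^{-1})=s_{a,b}\,s_{b,a}^{-1}
\]
uniquely with $s_{a,b}$ supported in $F_a$ and $s_{b,a}$ supported in $F_b$. It suffices to show that $s_{a,b}$ does not depend on $b$. Indeed, equivariance then follows from uniqueness, and the formula $\psi(\sigma_a\sigma_b^{-1})=s_as_b^{-1}$ passes from disjoint pairs to all pairs by connectivity.

Fix $\gamma\in F_a$. Forgetting the marked points outside $\gamma$ gives a homomorphism $\pi$ from the stabilizer of $\gamma$ to the braid group of $\gamma$. Let $b$ and $b'$ be disjoint from $a$, and let
\[
h=\pi\psi(\sigma_b\sigma_{b'}^{-1})=\pi(s_{a,b})^{-1}\pi(s_{a,b'}).
\]
We must show that $h=1$. By Lemma~\ref{lem:gen}(2), the elements $\sigma_a\sigma_b^{-1}$ and $\sigma_a\sigma_{b'}^{-1}$ are conjugate in $N_a$, and so $L(h)=0$. By (B), it is enough to show that $h$ is periodic.

Let $y$ be a curve in $\gamma$ and let $v$ be an endpoint of $a$. We claim that the intersection number $i(y,\partial F_c)$ is the same for all $c\in\A(a,v)$. By Lemma~\ref{lem:conn} we need only compare $c$ with $\tilde c=\sigma_d^{\pm1}(c)$, where $d$ is adjacent to $c$ and disjoint from $a$. Choose $e$ disjoint from $c\cup d$. Since $s_{e,d}$ preserves $F_c$, we have $F_{\tilde c}=s_{d,e}^{\pm1}(F_c)$. And $s_{d,e}$ fixes $y$, since $F_d$ is disjoint from $\gamma$. This proves the claim.

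Choose a path $(c',a,c)$ and set $\iota(y)=i(y,\partial F_c)+i(y,\partial F_{c'})$. The element $\sigma_b\sigma_{b'}^{-1}$ preserves $\A(a,v)$ for both endpoints $v$ of $a$. By the claim, $\iota(h(y))=\iota(y)$ for all $y$.

By Lemma~\ref{lem:label}(1), no disk of $F_c\cup F_{c'}$ lies in $\gamma$. So the multicurve $\partial F_c\cup\partial F_{c'}$ meets $\gamma$ in a system of disjoint segments. Every marked point of $\gamma$ lies in $F_c$ or $F_{c'}$. By Lemma~\ref{lem:nocable}, the segments therefore cut $\gamma$ into polygons with at most one marked point each. It follows that only finitely many curves in $\gamma$ have any given value of $\iota$. Hence every curve in $\gamma$ has a finite $h$-orbit. Some power of $h$ then commutes with all standard generators of the braid group of $\gamma$, and so $h$ is periodic.
\end{proof}

We now drop the standing assumptions and record the conclusion.

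\begin{proposition}\label{prop:ext}
Let $(H,V)$ be admissible with $|V|\geq 5$, and let $\psi:K\to B_r$ be irreducible. Then $\psi$ extends to a homomorphism $\Psi:H\to B_r$. Moreover, there is an $H$-equivariant labeling of the marked points of $D_r$ by $V\cup\{0\}$ such that $\Psi(\sigma_a)$ fixes each marked point whose label is not an endpoint of $a$.
\end{proposition}

\begin{proof}
If $\psi(G)=1$, apply Lemma~\ref{lem:crit} with all $s_a=1$, and label every marked point by $0$. Otherwise apply Lemmas~\ref{lem:label} and~\ref{lem:sa}. To check $H$-equivariance at a marked point $q$, write $H=K\langle\sigma_a\rangle$ for an arc $a$ that does not end at the label of $q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first treat irreducible homomorphisms, and then we reduce the general case to this one by decomposing along cables.

\begin{proposition}\label{prop:irr}
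Let $n\geq 5$, and let $\rho:B_n'\to B_m$ be nontrivial and irreducible. Then $m=n$, and $\rho$ is conjugate to the inclusion map or to its mirror image.
\end{proposition}

\begin{proof}
We apply Section~\ref{sec:free} with $H=B_n$ and $V=\{1,\dots,n\}$. Let $\Psi:B_n\to B_m$ be the extension of $\rho$, and let $P_v$ be the set of marked points with label $v$. Let $a_i$ be the arc with $\sigma_{a_i}=\sigma_i$, and write $s_i=\Psi(\sigma_i)$ and $F_i=F_{a_i}$. Since $s_a$ preserves $F_a$, we have $\Psi(g)F_a=F_{g(a)}$ for all $g\in B_n$. For $j\leq n$ let
\[
\alpha_j=\sigma_1^2\sigma_2\cdots\sigma_{j-1}.
\]
Then $\alpha_j^{j-1}$ is the full twist $z_j$ on the first $j$ strands. For $i\geq 2$ the braid $s_i$ fixes $P_1$ pointwise, and so $\Psi(\alpha_j)$ acts on $P_1$ as $s_1^2$ does.

\medskip
\noindent\emph{Step 1. For $j\in\{4,5\}$, the braid $\Psi(z_j)$ fixes $P_1$ pointwise.}
\medskip

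The braid $\Psi(z_j)$ permutes the disks of $F_1$. Each of them contains a point of $P_1$, and $\Psi(z_j)$ acts on $P_1$ as a power of $s_1$, which is supported in $F_1$. So $\Psi(z_j)$ fixes each disk of $F_1$. Since $z_j$ commutes with $\sigma_1$, $\sigma_2$, and $\sigma_3$, it follows by conjugation that $\Psi(z_j)$ also fixes each disk of $F_2$ and $F_3$.

Let $q\in P_2$. Let $\gamma_1\in F_1$ and $\gamma_2\in F_2$ contain $q$, and let $\gamma_3\in F_3$ contain a point of $\gamma_2\cap P_3$. By Lemma~\ref{lem:label}(1) no one of these disks contains another. So $\partial\gamma_2$ crosses both $\partial\gamma_1$ and $\partial\gamma_3$, while $\gamma_1$ and $\gamma_3$ are disjoint. By the Alexander method \cite[Section 2.3]{primer}, a representative of $\Psi(z_j)$ preserves each of the three curves.

Cap off $D_m$ to a sphere and ignore the marked points. The union of the three curves is a connected graph, and so it gives a cell decomposition of the sphere. Our representative induces an automorphism of this decomposition, which is realized on the barycentric subdivision by an orientation-preserving homeomorphism of finite order. This homeomorphism has a fixed point in $\gamma_1$, one in $\gamma_3$, and one in the outer face. A nontrivial orientation-preserving periodic homeomorphism of the sphere has only two fixed points. Hence every face is preserved.

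The face containing $q$ lies in $\gamma_1\cap\gamma_2$, so by Lemma~\ref{lem:nocable} it contains no other marked point. Thus $\Psi(z_j)$ fixes $P_2$ pointwise. Since it commutes with $s_1$, it also fixes $P_1=s_1(P_2)$ pointwise.

\medskip
\noindent\emph{Step 2. We have $m=n$.}
\medskip

By Step 1, both $s_1^6$ and $s_1^8$ act trivially on $P_1$. Therefore so do $s_1^2$ and $\Psi(\alpha_n)$. The braid $\Psi(\alpha_n)$ also fixes $P_0$ pointwise.

The braid $\Psi(z)$ commutes with the irreducible group $\rho(B_n')$, so its canonical reduction system is empty. It preserves $F_1$, so it is not pseudo-Anosov. Hence it is periodic, and so is its root $\Psi(\alpha_n)$. The latter is not central, since it does not preserve $P_2$. By (B) we have $|P_0\cup P_1|\leq 1$. The sets $P_1,\dots,P_n$ are nonempty and have equal size, so $P_0$ is empty and $m=n$.

\medskip
\noindent\emph{Step 3. The conclusion.}
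\medskip

Now $F_i$ is a single disk with two marked points, and $s_i$ is the $\ell$th power of the half-twist in $F_i$, for some $\ell\neq 0$ independent of $i$. Bell--Margalit proved that if the $\ell$th powers of two distinct half-twists satisfy the braid relation, then $\ell=\pm1$ and the corresponding curves intersect twice \cite[Lemma 4.9]{bm}. Since $F_i$ and $F_j$ are disjoint for $|i-j|\geq 2$, the curves $\partial F_1,\dots,\partial F_{n-1}$ form a chain. By change of coordinates, $\Psi$ is conjugate to the map $\sigma_i\mapsto\sigma_i^{\ell}$.
\end{proof}

\p{The cabling decomposition} A \emph{cable system} $M$ in $D_m$ is a set of disjoint disks, together with the marked points outside them. We call its elements \emph{cables}, and we write $r_q$ for the number of marked points of the cable $q$. After conjugating we may assume that the disks are round. If there are $s$ cables, then
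\[
\Stab_{B_m}(M)\cong\Big(\prod_{q\in M}B_{r_q}\Big)\rtimes B_M ,
\]
where $B_M\leqslant B_s$ is the subgroup preserving the numbers $r_q$; see \cite{ckm,km}. The projection $\Pi$ to $B_M$ gives the exterior braid. The section replaces strands by parallel strands, and $B_M$ acts by permuting the factors. On the stabilizer of a cable $q$ we also have the homomorphism $\pi_q$ to $B_{r_q}$ that forgets all other cables.

For a group $\Lambda$ and a homomorphism $\rho:\Lambda\to\Stab_{B_m}(M)$, we call $\Pi\rho$ the \emph{exterior homomorphism}. The restriction of $\pi_q\rho$ to the stabilizer $\Lambda_q$ of $q$ is the \emph{interior homomorphism} at $q$. The following is a form of Shapiro's lemma.

\begin{lemma}\label{lem:cable}
Fix a homomorphism $\eta:\Lambda\to B_M$ and representatives $q_1,\dots,q_k$ for the orbits of cables. For any homomorphisms $\psi_i:\Lambda_{q_i}\to B_{r_{q_i}}$, there is a homomorphism $\Lambda\to\Stab_{B_m}(M)$ with exterior homomorphism $\eta$ and with interior homomorphism $\psi_i$ at each $q_i$. It is unique up to conjugation.
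\end{lemma}

\begin{proof}
A lift of $\eta$ is given by the braids $\beta(g,q)$ inserted into the cable of $\eta(g)$ that starts at $q$. It is a homomorphism exactly when $\beta(gh,q)=\beta(g,hq)\beta(h,q)$. For $q$ in the orbit of $q_i$, choose $g_q$ with $g_qq_i=q$, taking $g_{q_i}=1$. The formula
\[
\beta(g,q)=\psi_i(g_{gq}^{-1}\,g\,g_q)
\]
defines a lift as required. Any other lift $\beta'$ with these interior homomorphisms satisfies
\[
\beta'(g_{gq},q_i)^{-1}\beta'(g,q)\beta'(g_q,q_i)=\psi_i(g_{gq}^{-1}\,g\,g_q),
\]
and so the element $(\beta'(g_q,q_i))_q$ of $\prod B_{r_q}$ conjugates one lift to the other.
\end{proof}

For $m\geq 2$, every homomorphism to $B_m$ preserves some cable system, for instance the one with no disks. An invariant cable system with the fewest cables has an irreducible exterior homomorphism, since an invariant multicurve in the crushed disk would give a system with fewer cables. Every cable system has at least two cables, and so $r_q<m$.

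\begin{proof}[Proof of Theorem~\ref{thm:main}]
For existence we induct on $m$, the case $m=1$ being trivial. Choose an invariant cable system whose exterior homomorphism $\eta$ is irreducible. If $\eta$ is trivial, then $\rho$ is the juxtaposition of its interior homomorphisms, which are all defined on $B_n'$. We conclude by induction, noting that the terms of a juxtaposition can be reordered by a conjugation. If $\eta$ is nontrivial, then by Proposition~\ref{prop:irr} there are $n$ cables, and $\eta$ is conjugate to the inclusion map or its mirror image. The cables are permuted transitively, so they have equal size, and after conjugating $\rho$ we may assume that $\eta$ is equal to one of these two maps. By Lemma~\ref{lem:cable}, $\rho$ is conjugate to $C_\psi^\pm$, where $\psi:K_1\to B_r$ is the interior homomorphism at the first cable.

For uniqueness, let $\rho$ be a juxtaposition as in the statement and let $f\in B_n'$ be pseudo-Anosov. The outermost pseudo-Anosov pieces of $\rho(f)$ are the $k$ regions obtained by deleting the cables from the disks that support the $k$ cablings. So a braid that conjugates one juxtaposition to another matches up their terms, along with the cables of these terms. After forgetting strands, we may assume that a braid $h$ preserves the cables and conjugates $C_\psi^\epsilon$ to $C_{\psi'}^{\epsilon'}$. The permutation of $\Pi(h)$ centralizes the alternating group, so $\Pi(h)$ is pure. Conjugation by a pure braid preserves the linking numbers of $\sigma_1^2\sigma_3^{-2}$, whereas taking the mirror image negates them. Hence $\epsilon=\epsilon'$. Finally, $h$ preserves the first cable, and $\pi_1(h)$ conjugates $\psi$ to $\psi'$.
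\end{proof}

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

Let $H_j\leqslant B_n$ be the subgroup that fixes each of the first $j$ marked points, and let $K_j=H_j\cap B_n'$. Proposition~\ref{prop:ext} lets us descend through successive levels of cables, losing at most one point of $V$ at each level, until four points remain. We will see that there is then an obstruction to extension for cables with three strands, but not for cables with two. This accounts for the number
\[
n!/8=3\cdot[B_n:H_{n-4}].
\]

\begin{lemma}\label{lem:two}
Let $n\geq 5$, let $V$ be a set of four marked points, and let $H$ be the group of all braids that fix each marked point outside $V$. Then every homomorphism $\psi:K\to\Z$ is trivial on $G$.
\end{lemma}

\begin{proof}
Let $a$ and $c$ be adjacent arcs, and let $d=\sigma_a(c)$. The braid $\sigma_a\sigma_c$ permutes $a,c,d$ cyclically. Join the fourth point of $V$ to a marked point outside $V$ by a segment disjoint from $a\cup c\cup d$, and let $\tau\in H$ be the square of the half-twist about it. Then $\sigma_a\sigma_c\tau^{-1}$ lies in $K$ and also permutes $a,c,d$ cyclically. So $\sigma_a\sigma_c^{-1}$, $\sigma_c\sigma_d^{-1}$, and $\sigma_d\sigma_a^{-1}$ are conjugate in $K$. Their product is trivial, and so $\psi(\sigma_a\sigma_c^{-1})=0$. The lemma follows since the adjacency graph is connected.
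\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We treat the two ranges of $m$ in turn.

\medskip
\noindent\emph{Case 1: $m<n!/8$.} We prove a more general statement by induction on $r$:
\begin{center}
if $(H,V)$ is admissible and $r\,[B_n:H]<n!/8$, then every $\psi:K\to B_r$ extends to $H$.
\end{center}
The case $H=B_n$ is what we need. We may assume that $r\geq 2$.

Suppose that $|V|=4$. The group of all braids fixing each marked point outside $V$ contains $H$ and has index $n!/24$. So the inequality forces $H$ to equal this group and $r$ to equal $2$. By Lemma~\ref{lem:two}, we may apply Lemma~\ref{lem:crit} with all $s_a=1$.

Suppose that $|V|\geq 5$. Choose an invariant cable system whose exterior homomorphism $\eta$ is irreducible. Proposition~\ref{prop:ext} gives an extension $\hat\eta$ of $\eta$ to $H$ and a labeling of the cables. Let $q$ be a cable with label $v$, let $H_q$ be its stabilizer under $\hat\eta$, and let $V_q=V\setminus\{v\}$, so that $V_q=V$ if $v=0$. The group $H_q$ fixes $v$ and contains the half-twists about all arcs with endpoints in $V_q$. Hence $(H_q,V_q)$ is admissible, and $H=KH_q$. The last equality shows that $H$ and $K$ have the same orbits of cables, so $\hat\eta$ preserves the sizes of the cables.

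The orbit of $q$ accounts for $r_q[H:H_q]$ of the $r$ strands. Therefore
\[
r_q\,[B_n:H_q]\leq r\,[B_n:H]<n!/8 .
\]
Since $r_q<r$, the interior homomorphism $H_q\cap B_n'\to B_{r_q}$ of $\psi$ extends to $H_q$ by induction. We do this for one $q$ in each orbit. Lemma~\ref{lem:cable} then gives a homomorphism $\Psi:H\to B_r$ with exterior homomorphism $\hat\eta$ and with these extensions as interior homomorphisms. By the uniqueness in that lemma, the restriction of $\Psi$ to $K$ is conjugate to $\psi$. So a conjugate of $\Psi$ extends $\psi$.

\medskip
\noindent\emph{Case 2: $m\geq n!/8$.} Let $k=n-4$, and let $f_j:H_j\to B_{n-j}$ forget the first $j$ strands. By downward induction on $j\leq k$ we construct homomorphisms
\[
\psi_j:K_j\to B_{m_j},\qquad m_j=(n-j)!/8,
\]
that do not extend to $H_j$.

We begin with $j=k$, where $m_k=3$. Let $f:H_k\to B_3$ be the composition of $f_k$ with the surjection $B_4\to B_3$ given by $\sigma_1,\sigma_3\mapsto\sigma_1$ and $\sigma_2\mapsto\sigma_2$. The lengths of $h$ and $f(h)$ have the same parity, namely that of the permutation of $h$. Also $\sigma_k^2$ has length $2$ and lies in $\ker f$. So $f(K_k)$ is the subgroup $E\leqslant B_3$ of braids of even length.

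Let $x=\sigma_1\sigma_2$, $y=\sigma_2\sigma_1$, and $\Delta=\sigma_1\sigma_2\sigma_1$. Conjugation by $\Delta$ interchanges $x$ and $y$. From the presentation $B_3=\langle\Delta,x\mid\Delta^2=x^3\rangle$ we obtain $E=\langle x,y\mid x^3=y^3\rangle$. In the spirit of the endomorphisms of $B_3$ in \cite[Proposition 1.8]{orevkov}, define $\theta:E\to B_3$ by
\[
\theta(x)=x,\qquad \theta(y)=yxy^{-1}.
\]
This is a homomorphism because $x^3$ is central. Let $\psi_k$ be $\theta\circ f$, defined on $K_k$.

Suppose that $\Psi$ extends $\psi_k$ to $H_k$, and choose $h\in H_k$ with $f(h)=\Delta$. Then conjugation by $\Psi(h)$ interchanges $x$ and $yxy^{-1}$. Consider the action of $B_3/Z(B_3)\cong\mathrm{PSL}_2(\Z)$ on the trivalent tree dual to the Farey tessellation. The elements $x$ and $y$ act as rotations of order $3$ about adjacent vertices $X$ and $Y$. Hence $\Psi(h)$ interchanges $X$ and $y(X)$, which are distinct neighbors of $Y$, and so it fixes $Y$. This is impossible, as the stabilizer of $Y$ has order $3$.

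Now let $j<k$. The group $f_j(K_j)$ contains $B_{n-j}'$, so it is transitive on the strands, and the stabilizer in $K_j$ of the first of these strands is $K_{j+1}$. By Lemma~\ref{lem:cable} there is a homomorphism $\psi_j$, on $(n-j)m_{j+1}=m_j$ strands, with exterior homomorphism $f_j|_{K_j}$ and with interior homomorphism $\psi_{j+1}$ at the first cable.

Suppose that $\Psi$ extends $\psi_j$ to $H_j$. Since $f_j(K_j)$ contains pseudo-Anosov braids, (A) implies that the cables are precisely the maximal disks with finite $\psi_j(K_j)$-orbit. The group $\Psi(H_j)$ normalizes $\psi_j(K_j)$, so it permutes the cables. The maps $\Pi\Psi$ and $f_j$ agree on the normal subgroup $K_j$, and so $f_j(h)^{-1}\Pi\Psi(h)$ centralizes $f_j(K_j)$ for each $h\in H_j$. Its permutation centralizes the alternating group on $n-j\geq 5$ letters, and is therefore trivial. Thus $\Psi(H_{j+1})$ preserves the first cable, and $\pi_1\Psi$ extends $\psi_{j+1}$ to $H_{j+1}$. This is a contradiction.

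We have now constructed a homomorphism $\psi_0:B_n'\to B_{n!/8}$ that does not extend to $B_n$. For larger $m$, add trivial strands. The original marked points are exactly those moved by $B_n'$, so any extension to $B_n$ would permute them. Forgetting the added strands would then give an extension of $\psi_0$.
\end{proof}

\section{Homomorphisms between braid groups}\label{sec:cor}

We first identify the homomorphisms of $B_n$ that account for all homomorphisms $B_n'\to B_m$ in the quadratic range.

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
By Theorem~\ref{thm:main} it suffices to consider a cabling $C_\psi^\epsilon$ with $\psi:K_1\to B_r$, where $r\leq n-2$ if $n\geq 6$ and $r\leq 2$ if $n=5$. Let $V=\{2,\dots,n\}$, so that $(H_1,V)$ is admissible.

We claim that $\psi$ is trivial on $G$. For $n=5$ this follows from Lemma~\ref{lem:two}. For $n\geq 6$, any two adjacent arcs lie in a disk whose set of marked points is $V$. The commutator subgroup of the braid group of this disk is a copy of $B_{n-1}'$ in $K_1$. Since $r<n-1$, Theorem~\ref{thm:main} implies that $\psi$ is trivial on it. The claim follows since the adjacency graph is connected.

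By Lemma~\ref{lem:crit}, $\psi$ extends to $H_1$ with $\sigma_i\mapsto 1$ for $i\geq 2$. Let $\beta$ be the image of $\sigma_1^2$. The group $H_1$ is generated by $\sigma_1^2,\sigma_2,\dots,\sigma_{n-1}$, so this extension is the interior homomorphism at the first cable of the $\beta$-twist cabling with sign $\epsilon$. By Lemma~\ref{lem:cable}, the restriction of that twist cabling to $B_n'$ is conjugate to $C_\psi^\epsilon$.

For sharpness, note that twist cablings have cyclic interior homomorphisms. By the uniqueness in Theorem~\ref{thm:main}, the conclusion fails for the cabling with $\psi=f_1|_{K_1}$, which has $n(n-1)$ strands. For $n=5$ it fails for the homomorphism $B_5'\to B_{15}$ of Section~\ref{sec:ext}.
\end{proof}

Chen--Kordek--Margalit observed that a recursive classification of homomorphisms $B_n\to B_m$ requires an understanding of the subgroups $L^{-1}(d\Z)$, in addition to $B_n$ itself \cite{ckm}. Our last result determines the irreducible homomorphisms of all of these groups. The case $\Lambda=B_n$ is the theorem of De Pool--Huxford--Minahan--Schillewaert.

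\begin{corollary}
Let $n\geq 5$ and $B_n'\leqslant\Lambda\leqslant B_n$. If $\Phi:\Lambda\to B_m$ is irreducible and has non-cyclic image, then $m=n$ and there is an automorphism $\alpha$ of $B_n$ with $\alpha\Phi(g)\in g\,Z(B_n)$ for all $g\in\Lambda$.
\end{corollary}

\begin{proof}
Since $\Lambda/B_n'$ is cyclic, $\Phi(B_n')$ is nontrivial. It is a perfect normal subgroup of $\Phi(\Lambda)$, and so it is irreducible by (B) and (D). By Proposition~\ref{prop:irr}, we have $m=n$ and there is an automorphism $\alpha$ such that $\alpha\Phi$ restricts to the inclusion map on $B_n'$. For $g\in\Lambda$, the braid $g^{-1}\alpha\Phi(g)$ then centralizes $B_n'$. In particular it commutes with each $\sigma_i^{n(n-1)}z^{-1}$. So it preserves each of the arcs $a_i$, and hence it is central.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bm} R. W. Bell and D. Margalit, \emph{Braid groups and the co-Hopfian property}, J. Algebra \textbf{303} (2006), 275--294.

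\bibitem{blm} J. S. Birman, A. Lubotzky, and J. McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. \textbf{50} (1983), 1107--1120.

\bibitem{castel} F. Castel, \emph{Geometric representations of the braid groups}, Ast\'erisque \textbf{378} (2016).

\bibitem{ckm} L. Chen, K. Kordek, and D. Margalit, \emph{Homomorphisms between braid groups}, arXiv:1910.00712.

\bibitem{dhms} R. De Pool, P. Huxford, D. Minahan, and J. Schillewaert, \emph{Rigidity of maps between configuration spaces}, arXiv:2607.05826.

\bibitem{primer} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{gl} E. A. Gorin and V. Ya. Lin, \emph{Algebraic equations with continuous coefficients, and certain questions of the algebraic theory of braids}, Mat. Sb. \textbf{78} (1969), 579--610.

\bibitem{hw} A. Hatcher and N. Wahl, \emph{Stabilization for mapping class groups of 3-manifolds}, Duke Math. J. \textbf{155} (2010), 205--269.

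\bibitem{ivanov} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Translations of Mathematical Monographs 115, American Mathematical Society, 1992.

\bibitem{km} K. Kordek and D. Margalit, \emph{Homomorphisms of commutator subgroups of braid groups}, Bull. Lond. Math. Soc. \textbf{54} (2022), 95--111; arXiv:1910.06941.

\bibitem{linpreprint} V. Lin, \emph{Braids, permutations, polynomials I}, preprint, Max-Planck-Institut f\"ur Mathematik, 1996.

\bibitem{linbp} V. Lin, \emph{Braids and permutations}, arXiv:math/0404528.

\bibitem{mccarthy} J. D. McCarthy, \emph{Normalizers and centralizers of pseudo-Anosov mapping classes}, preprint, 1982.

\bibitem{orevkov} S. Yu. Orevkov, \emph{Homomorphisms of commutator subgroups of braid groups with small number of strings}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{33} (2024), 105--121.

\end{thebibliography}

\end{document}
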